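\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\title{Realistic Neutrino Mixing\\ from Rigid String Instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which neutrino mass matrices are generated by rigid D-brane
instantons when their flavour vectors are given by toroidal disk amplitudes.
The analysis is local, and the instanton weights are free parameters. Two
instantons which differ by a discrete Wilson line give the vectors $(0,1,-1)$
and $(x,1,1)$, where $x$ is an explicit function of the K\"ahler modulus.
Displacing one D-brane then generates $\theta_{13}$. We find an exact necessary
and sufficient condition for a mass matrix to come from such a pair. At first
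order in $\theta_{13}$ it requires $\theta_{23}>45^\circ$ whenever
$\cos\delta\le-3/4$. A solution with four real parameters gives
$\sin^2\theta_{23}=0.542$, $\delta=180^\circ$ and $m_{\beta\beta}=1.46$~meV, and
lies in all six $1\sigma$ intervals of one variant of the NuFit~7.0 analysis.
If all four rigid positions contribute, every generic mass matrix is obtained,
and the moduli can be read off from its entries.
\end{abstract}

\section{Introduction}

D-brane instantons can violate lepton number in string compactifications whose
$U(1)_{B-L}$ gauge boson has a St\"uckelberg mass \cite{iu,bcw,crw,isu}. They
induce either right-handed Majorana masses or the Weinberg operator
$(L\overline H)^2$. When the couplings to the instanton zero modes factorise,
each instanton contributes a matrix of rank one,
\begin{equation}
M_{ij}=\sum_r I_r\,c^{(r)}_ic^{(r)}_j\;,
\label{sum}
\end{equation}
with a weight $I_r$ and a flavour vector $c^{(r)}$. Antusch, Ib\'a\~nez and
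Macr\`i \cite{aim} showed that two such terms, with vectors along $(0,1,-1)$ and
$(1,1,1)$, give tri-bimaximal mixing \cite{hps}, as in constrained sequential
dominance \cite{csd}. These vectors were chosen by hand. The authors remarked
that on a torus they would be theta functions, whose zeros might suppress
$\theta_{13}$, and left their determination open. Tri-bimaximal mixing has since
been excluded by the measurement $\theta_{13}\simeq8.6^\circ$
\cite{nufit,bari}.

Several works have evaluated the string amplitudes. Hamada, Kobayashi and Uemura
\cite{hku} wrote down the theta-function vector that we use below. They
integrated it over the instanton position and found two degenerate masses. Rigid
instantons coupled to orbifold-projected families were studied in
\cite{ktu,hoshiya}. The resulting Majorana matrices are often diagonalised by
bimaximal or nearly tri-bimaximal matrices, and the numerical comparisons with
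data use the vevs of several Higgs doublets \cite{ktu,hkku}. In field theory,
sums of rank-one theta-function terms at orbifold fixed points appear in
\cite{bs,int}. The recent study \cite{liu} returns to the setting of \cite{aim},
but fixes the flavour vectors by matching them to the data.

In this paper we keep the instantons at their rigid positions, allow one D-brane
to move, and solve the resulting flavour problem analytically with one
$\overline H$. The amplitudes themselves are known \cite{cim,iu,hku}, and the
geometry of plane cubics that we use is classical \cite{ad}. To our knowledge the
following results are new.
\begin{itemize}
\item The normal hierarchy alignment of \cite{aim} is produced, up to an
unphysical phase, by two rigid instantons. The other alignments proposed there
cannot be produced by these amplitudes.
\item The mass matrices generated by two rigid instantons obey an exact
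criterion, valid for all values of the moduli. They include realistic matrices,
and they correlate the octant of $\theta_{23}$ with $\delta$.
\item Four rigid instantons generate any generic mass matrix, and the inverse
problem has a closed-form solution.
\end{itemize}

Section 2 states our assumptions and derives the algebraic constraints on the
flavour vectors. Section 3.1 treats the Weinberg operator, first with two
instantons and then with four. Section 3.2 treats the see-saw mechanism, and
section 4 contains our conclusions.

\section{String instantons and their flavour vectors}

We consider intersecting D6-branes on an orbifold of $T^2\times T^4$. As in
\cite{aim}, the fields $L$, $\overline H$ and $\nu_R$ live at the intersections
bd, bc and cd of three stacks b, c and d. A D2-instanton has two pairs of charged
fermionic zero modes, $\beta$ and $\gamma$, at its intersections with c and d. We
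make the following assumptions.
\begin{itemize}
\item The three families arise on $T^2$. There c and d meet three times, the
instanton meets each of them once, and the three cycles bound triangles as in a
Yukawa coupling. For the Weinberg operator we also take b to coincide with c on
this torus.
\item The instantons are rigid. Their position and their Wilson line on $T^2$
therefore take the values $0$ or $1/2$ \cite{bcms}. The stack d is free to move
on $T^2$, together with its orbifold image.
\item As in \cite{aim}, the instantons are assumed to contribute to the
superpotential, and their weights $I_r$ are free complex numbers.
\item As in \cite{aim,hku,ktu}, charged lepton mixing is neglected: their mass
matrix is taken diagonal in the basis of intersection points. Kinetic terms are
family universal, and we neglect running.
\end{itemize}
We label the families by $i=0,1,2$, or equivalently $e,\mu,\tau$. Whenever
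$i,j,k$ occur together they are a cyclic permutation of $0,1,2$.

The coupling of $\nu_R^i$ to the zero modes is a sum over triangles on $T^2$,
multiplied by a family-independent factor from $T^4$. The sum is
\cite{cim,hku}
\begin{equation}
\sum_{m\in\mathbb Z}
e^{3\pi\mathrm iT(m+i/3+\varepsilon)^2}\,
e^{2\pi\mathrm i(m+i/3+\varepsilon)\phi}\;.
\label{disk}
\end{equation}
Here $\re T$ is the $B$-field and $\im T>0$ is the area of $T^2$ in units of
$4\pi^2\alpha'$. The parameter $\varepsilon$ is the instanton position plus a
combination of D6-brane positions. The parameter $\phi$ is three times the
instanton Wilson line plus a combination of D6-brane Wilson lines.

The same sum controls the coupling of $L^i\overline H$. Since b and c coincide
on $T^2$, the Higgs vertex has no twist field on that torus. The world-sheet
fermion charge on $T^2$ is balanced by the other three vertices, so picture
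changing does not act there. The $T^2$ correlator is thus a three-point function
of twist fields. Its dependence on the insertion points is fixed by conformal
invariance and is the same for all families. Its coefficient (\ref{disk})
therefore factors out of the integral over the fourth vertex.

Put $q=e^{2\pi\mathrm iT}$ and $z=T\varepsilon+\phi/3-(1+T)/2$. Expanding the
exponents shows that (\ref{disk}) is, up to a family-independent factor,
\begin{equation}
f_i(z)=\sum_{l\equiv i\ (\mathrm{mod}\ 3)}(-1)^l\,
q^{(2l+3)^2/24}\,e^{\pi\mathrm i(2l+3)z}\;.
\label{f}
\end{equation}
The zero-mode action has the form
$(\sum_if_iL^i\overline H)\,\beta^TK\gamma$, where $K$ is a $2\times2$ matrix.
Integration over $\beta$ and $\gamma$ gives a term proportional to
$\det K\,(\sum_if_iL^i\overline H)^2$, and similarly for $\nu_R$. For the $Sp(2)$
instantons of \cite{aim}, $K$ is proportional to the antisymmetric tensor. These
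instantons have extra neutral zero modes which must be lifted \cite{isu,abflp}.
The same flavour structure holds for $O(1)$ instantons, which avoid that problem,
if the doubling of $\beta$ and $\gamma$ arises on $T^4$ and $\det K\neq0$.

The four rigid configurations shift $z$ by the half periods. The mass matrix is
therefore
\begin{equation}
M=\sum_{r=1}^4I_r\,f(z+\omega_r)\,f(z+\omega_r)^T\;,\qquad
\omega_r=0,\ \tfrac12,\ \tfrac T2,\ \tfrac{1+T}2\;,
\label{model}
\end{equation}
where $z$ is now a single D6-brane modulus. Each weight includes the classical
action, the one-loop determinant and the sum over instanton configurations on
$T^4$.

We need two classical facts \cite{ad,mumford,jq}.
\begin{itemize}
\item[(F1)] The map $z\mapsto(f_0:f_1:f_2)$ is an isomorphism from
$\mathbb C/(\mathbb Z+T\mathbb Z)$ onto a smooth Hesse cubic
\begin{equation}
E_\lambda:\qquad p_0^3+p_1^3+p_2^3=\lambda\,p_0p_1p_2\;,\qquad\lambda^3\neq27\;.
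\label{hesse}
\end{equation}
The function $\lambda(T)$ takes every value with $\lambda^3\neq27$.
\item[(F2)] If $p\propto f(z)$, the vector with components $p_i(p_j^3-p_k^3)$ is
non-zero and proportional to $f(-2z)$. This is the doubling formula.
\end{itemize}

The substitution $l\to-3-l$ in (\ref{f}) gives $f_i(-z)=-f_{-i}(z)$. Hence
$f(0)\propto(0,1,-1)$, and the three non-zero half periods are the points
$(x,1,1)$ of the cubic. They satisfy
\begin{equation}
\lambda=x^2+\frac2x\;,\qquad
\lambda^3-27=\frac{(x^3-1)^2(x^3+8)}{x^3}\;.
\label{lambda}
\end{equation}
By (F1), every $x$ with $x^3\neq0,1,-8$ occurs for some $T$ and some half period.
We call such values admissible. For the half period $1/2$, Eq.~(\ref{f}) gives
\begin{equation}
x(T)=2q^{1/3}\,
\frac{\sum_{m\ge0}q^{3m(m+1)/2}}{\sum_{m\in\mathbb Z}q^{m(3m-1)/2}}
=2q^{1/3}\,\frac{1+q^3+q^9+\dots}{1+q+q^2+q^5+\dots}\;.
\label{xT}
\end{equation}
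This is twice Ramanujan's cubic continued fraction \cite{chan}.

The theta functions can now be eliminated. For admissible $x$, two non-zero
vectors $p,p'$ are points of $E_\lambda$ which differ by the half period
$(x,1,1)$ if and only if
\begin{equation}
p_jp'_k+p_kp'_j+x\,p_ip'_i=0\;,\qquad i=0,1,2\;.
\label{pair}
\end{equation}
This is the Steinerian involution of the cubic \cite{ad}. Since everything below
depends on its precise form, we include the proof. Eq.~(\ref{pair}) reads
$N(p)p'=0$, where
\begin{equation}
N(p)=\begin{pmatrix}xp_0&p_2&p_1\\p_2&xp_1&p_0\\p_1&p_0&xp_2\end{pmatrix},\qquad
\det N(p)=-x\,(p_0^3+p_1^3+p_2^3-\lambda p_0p_1p_2)\;.
\end{equation}
A solution $p'\ne0$ exists exactly when $p\in E_\lambda$. On $E_\lambda$ the
matrix has rank two, because at a point of lower rank all derivatives of the
determinant would vanish and the cubic would be singular. So $p'$ is unique up to
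scale and depends holomorphically on $p$. As (\ref{pair}) is symmetric in $p$ and
$p'$, the map $p\mapsto p'$ is an involution of $E_\lambda$.

A fixed point would obey $2p_jp_k=-xp_i^2$ for all $i$. If one component
vanished, all would. Otherwise the product of the three equations gives $x^3=-8$.
There is therefore no fixed point. An involution of an elliptic curve without
fixed points is a translation by a half period. This one sends $(0,1,-1)$ to
$(x,1,1)$, which proves the statement. We call a solution of (\ref{pair}) with
admissible $x$ a \emph{rigid pair}. Its two vectors are linearly independent.

\section{Neutrino spectrum and lepton mixing}

Let $u_1,u_2,u_3$ be the columns of the PMNS matrix $U$ in the standard
parameterisation, without Majorana phases. With $s_{ij}=\sin\theta_{ij}$,
$c_{ij}=\cos\theta_{ij}$ and $s=s_{13}e^{\mathrm i\delta}$,
\begin{equation}
U=\begin{pmatrix}
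c_{12}c_{13}&s_{12}c_{13}&s^*\\
-s_{12}c_{23}-c_{12}s_{23}s&c_{12}c_{23}-s_{12}s_{23}s&s_{23}c_{13}\\
s_{12}s_{23}-c_{12}c_{23}s&-c_{12}s_{23}-s_{12}c_{23}s&c_{23}c_{13}
\end{pmatrix}.
\label{pmns}
\end{equation}
Two mass matrices describe the same physics if they are related by a rephasing
$M_{ij}\to\eta_i\eta_jM_{ij}$ with $|\eta_i|=1$. The cubic (\ref{hesse}) is not
invariant under rephasings, so we must allow for them when comparing
(\ref{model}) with experiment.

\subsection{Mixing from the Weinberg operator}

\subsubsection{The general case of two instantons}

Suppose that two of the weights in (\ref{model}) are negligible, as in the
minimal case of \cite{aim}. Then
\begin{equation}
M=I\,pp^T+I'\,p'p'^T
\label{two}
\end{equation}
for a rigid pair $p,p'$, and one neutrino is massless. We now characterise these
matrices.

Let $M$ be any symmetric matrix of rank two. Let $n$ be its unit null vector,
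assume $n_0n_1n_2\neq0$, and define
\begin{equation}
Q_i=n_i^2M_{ii}\;.
\end{equation}
The $|n_i|$ and the ratios of the $Q_i$ are rephasing invariant. \emph{The matrix
$M$ has the form (\ref{two}), up to a rephasing, if and only if there are a
vector $\sigma\neq0$ and non-zero numbers $y_i$ such that}
\begin{equation}
\sigma_j+\sigma_k=y_i\sigma_i\;,\qquad
\sum_iQ_i\sigma_i=0\;,\qquad
\frac{|n_0|^3}{|y_0|}=\frac{|n_1|^3}{|y_1|}=\frac{|n_2|^3}{|y_2|}\;,
\label{crit}
\end{equation}
\emph{and $8/(y_0y_1y_2)\neq1,-8$. The K\"ahler modulus is then given by
$x^3=8/(y_0y_1y_2)$.}

We start with an identity. Take any two independent vectors with
$n^Tp=n^Tp'=0$, and set
\begin{equation}
S=pp'^T+p'p^T\;,\qquad\sigma_i=n_jn_kS_{jk}\;.
\end{equation}
From $Sn=0$ we get $n_i^2S_{ii}=-\sigma_j-\sigma_k$. The numbers $P_i=n_ip_i$ sum
to zero, as do $P'_i=n_ip'_i$, and $\sigma_i=P_jP'_k+P_kP'_j$. It follows that
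\begin{equation}
\sum_i\sigma_iP_i^2=\sum_kP'_kP_iP_j(P_i+P_j)=-P_0P_1P_2\sum_kP'_k=0\;,
\end{equation}
and likewise $\sum_i\sigma_iP_i'^2=0$. On the other hand,
\begin{equation}
\sum_i\sigma_in_i^2S_{ii}
=-2(\sigma_0\sigma_1+\sigma_1\sigma_2+\sigma_2\sigma_0)
=2(P_0P'_1-P_1P'_0)^2\neq0\;.
\end{equation}
Every symmetric matrix with null vector $n$ can be written as
$I\,pp^T+I'p'p'^T+CS$. We conclude that
\begin{equation}
C=0\quad\Longleftrightarrow\quad\sum_iQ_i\sigma_i=0\;.
\label{apolar}
\end{equation}
Moreover, Eq.~(\ref{pair}) says $2S_{jk}+xS_{ii}=0$, which is equivalent to
\begin{equation}
\sigma_j+\sigma_k=y_i\sigma_i\;,\qquad y_i=\frac{2n_i^3}{x\,n_0n_1n_2}\;.
\label{y}
\end{equation}
These $y_i$ have product $8/x^3$, so (\ref{apolar}) and (\ref{y}) prove that the
criterion is necessary.

Conversely, suppose that (\ref{crit}) holds, and call the common value in its
last equation $\ell$. Rephase the leptons so that $n_i^3=\ell y_i$, and put
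$x=2\ell/(n_0n_1n_2)$. Then (\ref{y}) holds and $x^3=8/(y_0y_1y_2)$, so $x$ is
admissible. Define a symmetric matrix $S$ by $n_jn_kS_{jk}=\sigma_i$ and
$n_i^2S_{ii}=-\sigma_j-\sigma_k$. It is non-zero and $Sn=0$, so over the complex
numbers it factorises as $pp'^T+p'p^T$. By (\ref{y}), $p$ and $p'$ form a rigid
pair. In particular they are independent, and $Sn=0$ implies $n^Tp=n^Tp'=0$.
Eq.~(\ref{apolar}) now gives (\ref{two}). This completes the proof.

The criterion applies to both mass orderings. For the normal ordering,
\begin{equation}
M=m_2e^{\mathrm i\alpha}u_2u_2^T+m_3u_3u_3^T\;,\qquad n=u_1^*\;,
\end{equation}
it can be reduced to a single complex unknown $g=1/y_0$. Define
\begin{equation}
A=\frac{Q_\tau-Q_\mu}{Q_\tau+Q_\mu}\;,\qquad B=\frac{2Q_e}{Q_\tau+Q_\mu}\;,
\end{equation}
and suppose that $|n_e|^2\ge3/5$ and $|B|\le1$. Experimentally
$|n_e|^2\simeq0.68$, and we evaluate $B$ below.

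First we show that $|g|<1$. The linear equations for $\sigma$ have a non-zero
solution only if $y_0y_1y_2=y_0+y_1+y_2+2$. Put $b_i=|n_i/n_e|^3$, so that
$b_1+b_2\le(2/3)^{3/2}<\ln2$. If $|y_0|\le1$, the triangle inequality would give
$2\le(1+b_1)(1+b_2)\le e^{b_1+b_2}<2$, a contradiction.

Next, $\sigma_\mu=\sigma_\tau$ would imply $1+gB=0$, which is now impossible. We
may therefore normalise $\sigma=(2gh,\,h+1,\,h-1)$. The second equation of
(\ref{crit}) fixes $h$, and the criterion becomes
\begin{equation}
|U_{e1}|^3|g|=|U_{\mu1}|^3\left|\frac{1+h}{1-h'}\right|
=|U_{\tau1}|^3\left|\frac{1-h}{1+h'}\right|,
\label{rule}
\end{equation}
where
\begin{equation}
h=\frac A{1+gB}\;,\qquad h'=(1+2g)h\;,\qquad x^3=8g\,\frac{1-h^2}{1-h'^2}\;,
\label{hh}
\end{equation}
and $x$ must be admissible. These relations are exact. No expansion in
$\theta_{13}$, $m_2/m_3$ or $q$ has been made.

\subsubsection{The symmetric point and tri-bimaximal mixing}

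Set $z=0$ and keep the instantons with $\omega_r=0$ and $1/2$. They wrap the same
cycle of $T^2$ and differ by a $\mathbb Z_2$ Wilson line. Their flavour vectors are
\begin{equation}
p=(0,1,-1)\;,\qquad p'=(x(T),1,1)\;.
\end{equation}
These are orthogonal for every $T$. When the first instanton dominates,
\begin{equation}
m_3=2|I|\;,\quad m_2=(2+|x|^2)|I'|\;,\quad\theta_{13}=0\;,\quad
\theta_{23}=\frac\pi4\;,\quad\tan\theta_{12}=\frac{|x(T)|}{\sqrt2}\;.
\end{equation}
Mixing is tri-bimaximal on the curve $|x(T)|=1$. For example, $q$ and $x$ are
real and negative for $\re T=3/2$, and (\ref{xT}) gives $x=-1$ at
$\im T\simeq0.374$. After $L_e\to-L_e$ this is the normal hierarchy alignment of
\cite{aim}. The rephasing is essential, since $(1,1,1)$ itself lies only on the
singular cubic $\lambda=3$.

For inverted and quasi-degenerate spectra, Ref.~\cite{aim} uses $(1,1,1)$ and
$(-2,1,1)$ together. This cannot be arranged, even for instantons at arbitrary
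positions. Suppose that $(\eta_0,\eta_1,\eta_2)$ and $(-2\eta_0,\eta_1,\eta_2)$
both lie on $E_\lambda$, with all $\eta_i\ne0$. The two equations (\ref{hesse})
imply
\begin{equation}
\eta_1^3+\eta_2^3=2\eta_0^3\;,\qquad\lambda\,\eta_0\eta_1\eta_2=3\eta_0^3\;.
\label{nogo}
\end{equation}
If the $\eta_i$ are phases, the first equation forces their cubes to be equal.
The second then gives $\lambda^3=27$, which is excluded by (F1).

\subsubsection{The reactor angle and the atmospheric octant}

Moving the D6-brane away from $z=0$ changes both vectors in a correlated way. To
see the consequences we expand (\ref{rule}) in $\theta_{13}$ and
$\Delta=\theta_{23}-\pi/4$, both counted as $O(\epsilon)$. Let
\begin{equation}
t=\tan\theta_{12}\;,\qquad R=\frac{m_2}{m_3}\,c_{12}^2\,e^{\mathrm i\alpha}\;.
\end{equation}
The central values in Table~\ref{data} give $t=0.661$ and $|R|=0.120$. From
(\ref{pmns}), with upper signs for $\mu$ and lower signs for $\tau$,
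\begin{equation}
n_{\mu,\tau}^2\simeq\frac{s_{12}^2}2\Big[1\mp2\Delta\pm\frac{2s^*}t\Big],\qquad
M_{\mu\mu,\tau\tau}\simeq\frac{m_3}2\big[1\pm2\Delta+R(1\mp2\Delta\mp2ts)\big],
\end{equation}
while $Q_e\simeq m_3Rs_{12}^2$. Hence
\begin{equation}
A\simeq-\frac{2s^*}t+\frac{2R(2\Delta+ts)}{1+R}\;,\qquad
B\simeq\frac{4R}{1+R}\;,\qquad
\ln\left|\frac{U_{\tau1}}{U_{\mu1}}\right|\simeq2\Delta-\frac{2\,\re s}t\;.
\label{AB}
\end{equation}
The exchange $\mu\leftrightarrow\tau$ acts as $(\Delta,s)\to(-\Delta,-s)$. The
first and third quantities in (\ref{AB}) are odd under it, so their corrections
are $O(\epsilon^3)$. The correction to $B$ is $O(\epsilon^2)$.

At leading order $|B|<0.55$, and we have shown that $|g|<1$. Thus $h$ and $h'$ are
$O(\epsilon)$ for \emph{every} solution, and the expansion does not miss a distant
region of moduli space. The geometric mean of the last two members of
(\ref{rule}) gives
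\begin{equation}
x^3=8g+O(\epsilon^2)\;,\qquad|x|=\sqrt2\,t+O(\epsilon^2)\;.
\label{modx}
\end{equation}
Their ratio gives
\begin{equation}
3\ln\left|\frac{U_{\tau1}}{U_{\mu1}}\right|=2\,\re(h+h')+O(\epsilon^3)
=4\,\re\frac{(1+g)A}{1+gB}+O(\epsilon^3)\;.
\end{equation}
Inserting (\ref{AB}), and writing $w=4R(1+g)/(1+R+4gR)$, this becomes
\begin{equation}
3\Delta-\frac{3\,\re s}t
=\re\Big[w(2\Delta+ts)-4(1+g-gw)\frac{s^*}t\Big]+O(\epsilon^3)\;.
\end{equation}
We arrive at the sum rule
\begin{equation}
(3-2\,\re w)\,\Delta=\theta_{13}F+O(\epsilon^3)\;,\qquad
F=-\frac{\cos\delta}t-\re\kappa+\re\big[w(te^{\mathrm i\delta}+\kappa)\big]\;,
\label{first}
\end{equation}
where, to the required order,
\begin{equation}
\kappa=\frac{x^3e^{-\mathrm i\delta}}{2t}\;,\qquad
w=\frac{R\,(8+x^3)}{2+R\,(2+x^3)}\;.
\end{equation}
By (\ref{modx}), $|x|^3=0.82$, $|\kappa|=0.618$ and $|w|<w_0=0.64$. In particular
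$3-2\,\re w>0$. The implicit function theorem then gives a solution
$(\Delta,|g|)$ of the exact equations for small $\theta_{13}$ and any values of
$\delta$, $\alpha$ and $\arg x^3$.

The phases $\alpha$ and $\arg x^3$ are unknown, but the sign of $F$ need not
depend on them. Use $|Z|\le(1+|Z|^2)/2$ with $Z=te^{\mathrm i\delta}+\kappa$, and
minimise over the phase of $\kappa$. This gives
\begin{align}
F&\ge-\frac{\cos\delta}t-\frac{w_0}2(1+t^2+|\kappa|^2)
-|\kappa|\,\big|1+w_0te^{\mathrm i\delta}\big|\nonumber\\
&\simeq-1.513\cos\delta-0.582-0.618\,\big|1+0.423\,e^{\mathrm i\delta}\big|\;.
\end{align}
The bound decreases with $\cos\delta$ and still exceeds $0.09$ at
$\cos\delta=-3/4$. Using also the $\mu\leftrightarrow\tau$ exchange, we find at
first order in $\theta_{13}$
\begin{equation}
\cos\delta\le-\tfrac34\ \Rightarrow\ \theta_{23}>45^\circ\;,\qquad
\cos\delta\ge\tfrac34\ \Rightarrow\ \theta_{23}<45^\circ\;.
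\label{octant}
\end{equation}
The first range is about $139^\circ\le\delta\le221^\circ$. Its endpoints receive
higher-order corrections, which are contained in (\ref{rule}).

The present best-fit points have $\delta$ in this range and $\theta_{23}$
slightly below $45^\circ$, so they lie on the excluded side. The preference for
the lower octant is however only $0.3\sigma$ in \cite{bari}. A determination of
the octant and of $\delta$ will test the two-instanton scheme.

\subsubsection{A solution with four real parameters}

Let $x$, the two vectors and the two weights be real, so that CP is conserved.
Four continuous parameters remain: $x$, the position of $p$ on the real cubic, $I$
and $I'$. They are fixed by $\theta_{12}$, $\theta_{13}$ and the two mass
splittings. For $\delta=\pi$ the sum rule (\ref{first}) gives
\begin{equation}
\begin{array}{c|cccc}
(\mathrm{sign}\,x,\ \alpha)&(-,\pi)&(-,0)&(+,\pi)&(+,0)\\\hline
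\sin^2\theta_{23}&0.535&0.56&0.60&0.61
\end{array}
\label{branches}
\end{equation}
For $\delta=0$ one replaces $\sin^2\theta_{23}$ by $\cos^2\theta_{23}$. Of these
eight discrete possibilities we select the first, and we now treat it without
expanding.

For any non-zero numbers $\rho_i$, Eq.~(\ref{pair}) is solved by
\begin{equation}
p_i^3=\frac{\rho_j+\rho_k}{\rho_i}\;,\qquad
p'_i=\frac{\rho_i}{\rho_2}\,p_i\;,\qquad x=-p_0p_1p_2\;,
\end{equation}
as one checks by substitution. We take $\rho=(82,-20,17)$, real cube roots, and
$I'/I=-0.104$. The integers have no significance beyond making the example easy
to verify. Then $x=-0.87087$ and
\begin{equation}
p=(-0.33197,\,-1.70426,\,1.53927)\;,\qquad
p'=(-1.60128,\,2.00501,\,1.53927)\;.
\end{equation}
By (\ref{f}) and (\ref{xT}), these vectors are proportional to $f(z)$ and
$f(z+\frac12)$ at
\begin{equation}
T\simeq\tfrac32+0.428\,\mathrm i\;,\qquad z\simeq0.0282\,\mathrm i\;.
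\end{equation}

The null vector is $p\times p'\propto(37/p_0,\,65/p_1,\,-102/p_2)$, so that
\begin{equation}
|U_{i1}|^2=(0.68000,\ 0.07963,\ 0.24037)\;.
\end{equation}
In units of $I$, the diagonal entries of $M$ are
$(-0.15646,\,2.48641,\,2.12293)$. The two non-zero eigenvalues have sum $4.45288$
and product $-0.104\,|p\times p'|^2=-4.9857$. They are $\hat m_3=5.37965$ and
$\hat m_2=-0.92677$. Unitarity then gives
\begin{equation}
|U_{i3}|^2=\frac{M_{ii}-\hat m_2(1-|U_{i1}|^2)}{\hat m_3-\hat m_2}
=(0.02222,\ 0.52952,\ 0.44826)\;.
\end{equation}
This fixes the three angles. Since $M$ is real, $\cos\delta=\pm1$, and the value
of $|U_{\mu1}|$ selects $\delta=\pi$. As a check on the criterion, this matrix has
$A=0.4409$ and $B=-0.3004$. For $g=-0.0886$ all three members of (\ref{rule})
equal $0.0497$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccc}
&Solution&Best fit $\pm1\sigma$&$3\sigma$ range\\\hline
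$\sin^2\theta_{12}$&$0.3045$&$0.3039^{+0.0054}_{-0.0055}$&$0.2875-0.3212$\\
$\sin^2\theta_{13}$&$0.02222$&$0.02240^{+0.00052}_{-0.00057}$&$0.02069-0.02400$\\
$\Delta m^2_{21}\ [10^{-5}\,\mathrm{eV}^2]$&$7.45$&$7.451^{+0.071}_{-0.069}$&$7.241-7.662$\\
$\Delta m^2_{31}\ [10^{-3}\,\mathrm{eV}^2]$&$2.510$&$2.514\pm0.015$&$2.469-2.563$\\\hline
$\sin^2\theta_{23}$&$0.542$&$0.480^{+0.076}_{-0.015}$&$0.441-0.581$\\
$\delta\ [{}^\circ]$&$180$&$207^{+24}_{-38}$&$117-406$
\end{tabular}
\caption{The solution of section 3.1.4, compared with NuFit~7.0 \cite{nufit}
(normal ordering, variant ``with ATM-IC23''). The four parameters were chosen to
reproduce the first four rows. The last two rows then follow.}
\label{data}
\end{table}

Setting $m_3=50.1$~meV we obtain the values in Table~\ref{data}, together with
\begin{equation}
m_1=0\;,\qquad\sum m_\nu=58.7\ \mathrm{meV}\;,\qquad
m_{\beta\beta}=|M_{ee}|=1.46\ \mathrm{meV}\;.
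\end{equation}
The difference between $0.542$ and the first-order value $0.535$ in
(\ref{branches}) illustrates the size of the $O(\epsilon^3)$ terms.

All six entries lie inside the $1\sigma$ intervals of the table. In the second
variant of \cite{nufit}, which includes more atmospheric data, our $\theta_{23}$
is outside the $1\sigma$ interval and inside the $3\sigma$ range. In the fit of
\cite{bari}, $\theta_{23}$ and $\delta$ are inside their $2\sigma$ intervals and
the other four entries are inside $1\sigma$. These are comparisons with
one-dimensional intervals, not with a joint likelihood.

\subsubsection{Four instantons and an arbitrary spectrum}

We now allow all four weights in (\ref{model}). For a symmetric matrix $M$ define
\begin{equation}
D=(M_{00},M_{11},M_{22})\;,\qquad O=(M_{12},M_{20},M_{01})\;,\qquad
v=D\times O\;,
\end{equation}
so that $v_i=M_{jj}M_{ij}-M_{kk}M_{ik}$. \emph{Every matrix with}
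\begin{equation}
v_0v_1v_2\neq0\;,\qquad(v_0^3+v_1^3+v_2^3)^3\neq27\,(v_0v_1v_2)^3
\label{generic}
\end{equation}
\emph{has the form (\ref{model}). The moduli are given by}
\begin{equation}
\lambda(T)=\frac{v_0^3+v_1^3+v_2^3}{v_0v_1v_2}\;,\qquad f(-2z)\propto v\;,
\label{inverse}
\end{equation}
\emph{and the four rank-one terms are uniquely determined by $M$.}

To prove this, note that by (\ref{generic}) the point $v$ lies on exactly one
cubic (\ref{hesse}), and that this cubic is smooth. By (F1) we can choose $T$ and
$z$ as in (\ref{inverse}). Let $W$ be the space of symmetric matrices whose
diagonal and off-diagonal vectors obey $v^TD=v^TO=0$, for this fixed $v$. It has
dimension four and contains $M$.

For a matrix $pp^T$ the cross product $D\times O$ has components
$p_i(p_j^3-p_k^3)$. If $p=f(z+\omega_r)$, then by (F2) this is a non-zero
multiple of $f(-2z-2\omega_r)\propto f(-2z)\propto v$. All four instanton
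matrices therefore lie in $W$.

They are also linearly independent. The four points are distinct, and they are
not collinear, because a line meets a smooth cubic in at most three points. Take
three independent ones as a basis. Their matrices are then the three diagonal
matrix units. The fourth vector has at least two non-zero components, so its
matrix has a non-zero off-diagonal entry. The four matrices thus form a basis of
$W$, and the $I_r$ are the coordinates of $M$ in it.

Finally, in any representation (\ref{model}) the same argument gives
$f(-2z)^TD=f(-2z)^TO=0$. So $f(-2z)\propto v$, which fixes the cubic and the four
points. This proves uniqueness.

Condition (\ref{generic}) is mild. It says that none of the twelve linear forms
$v_i$ and $v_0+\zeta v_1+\zeta'v_2$, with $\zeta^3=\zeta'^3=1$, vanishes. After a
rephasing,
\begin{equation}
v_i=\eta_i\eta_j^3M_{jj}M_{ij}-\eta_i\eta_k^3M_{kk}M_{ik}\;.
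\end{equation}
The six monomials in the phases are distinct. If no entry of $M$ is zero, each of
the twelve forms is therefore a non-zero trigonometric polynomial, and
(\ref{generic}) holds for almost all phases. Hence \emph{every mass matrix
without a vanishing entry is generated, up to a rephasing, by four rigid
instantons}. This covers both orderings, both octants and any absolute mass scale.
The moduli (\ref{inverse}) depend on the chosen rephasing, so low-energy data
alone do not determine them.

\subsection{Mixing from the see-saw mechanism}

Here (\ref{model}) describes the right-handed mass matrix $M^R$, and b need not
coincide with c on $T^2$. Up to an overall sign, an invertible light neutrino mass
matrix $M^L$ requires
\begin{equation}
M^R=\langle\overline H\rangle^2\,h_D\,(M^L)^{-1}h_D^T\;,
\label{seesaw}
\end{equation}
where $h_D$ is the Dirac Yukawa matrix.

For $h_D=\mathrm{diag}(\eta_0,\eta_1,\eta_2)$, with arbitrary non-zero complex
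entries, Ref.~\cite{aim} obtains tri-bimaximal mixing from the three vectors
\begin{equation}
(-2\eta_0,\eta_1,\eta_2)\;,\qquad(\eta_0,\eta_1,\eta_2)\;,\qquad
(0,-\eta_1,\eta_2)\;.
\end{equation}
These never lie on one smooth Hesse cubic. The first two would imply
(\ref{nogo}), and the third would imply $\eta_1^3=\eta_2^3$. The three cubes would
then be equal, and again $\lambda^3=27$.

The observed mixing can nevertheless be obtained. For any fixed invertible $h_D$,
Eq.~(\ref{seesaw}) is a birational bijection between invertible symmetric
matrices. By section 3.1.5, four rigid instantons then reproduce every $M^L$
outside an algebraic hypersurface. If $h_D$ is diagonal, a rephasing of $M^R$ is
also a rephasing of $M^L$, so it suffices that $(M^L)^{-1}$ has no vanishing
entry. This holds for any hierarchy among the Dirac couplings. The moduli follow
by inserting (\ref{seesaw}) into (\ref{inverse}).

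\section{Conclusions and outlook}

We have replaced the freely chosen flavour vectors of \cite{aim} by the disk
amplitudes of rigid instantons on a torus. All of them are then fixed by one
K\"ahler modulus and one brane modulus. At the symmetric brane position, two
instantons give $\theta_{13}=0$ and maximal $\theta_{23}$ for every value of the
K\"ahler modulus, and tri-bimaximal mixing along a curve. A brane displacement
produces the measured reactor angle.

The matrices obtained from two instantons are characterised by (\ref{crit}). They
obey the first-order correlation (\ref{octant}), and they include a CP-conserving
solution with four real parameters that agrees with present data. This is one
parameter more than in Littlest Seesaw models \cite{ls,sldk}, where the alignments
come from flavon vacua or from several moduli placed at fixed points. With four
instantons the flavour structure imposes no constraint on a generic mass matrix.
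Predictions therefore require information about the weights, such as the dominance
of two of them, or about the moduli.

These results hold under the assumptions of section 2. We have not constructed a
tadpole-free compactification that realises them, and we have not stabilised the
moduli or derived the charged lepton masses. The four rigid configurations have the
same length on $T^2$. A hierarchy among their weights must therefore come from
twisted moduli, one-loop determinants or their zero modes on $T^4$. Computing these
weights in a global model is the natural next step, since (\ref{model}) would then
give the neutrino masses, angles and phases as functions of the moduli alone.

\end{document}
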